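\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\RP}{\mathbb{RP}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Symplectic covers of fibered $4$-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Baykur and Friedl which decide, for most fibered $4$-manifolds, whether some finite cover is symplectic. The symplectic forms are explicit, and the obstructions come from cutting a finite cover along $T^3$ or $(S^1\times S^2)\#(S^1\times S^2)$.
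\end{abstract}

\maketitle

\section*{Introduction}

Suppose that a closed oriented $4$-manifold $X$ is the total space of a bundle whose fiber and base both have positive dimension. One would like to answer the following question by looking at the bundle.
\begin{itemize}
\item[\textbf{Q:}] Is $X$ \emph{virtually symplectic}, that is, does some finite cover of $X$ carry a symplectic form?
\end{itemize}
Baykur and Friedl \cite{BF} gave the answer in most cases, using a different method for each dimension of the base. Over a $3$-manifold they apply the Friedl--Vidussi characterization of symplectic circle bundles \cite{FV13}, which rests on expressing Seiberg--Witten invariants through twisted Alexander polynomials. Over a surface they apply the classification results of Geiges \cite{Ge92} and Walczak \cite{Wa05}. Over the circle they assemble a suitable cover by hand. Their results on mapping tori were later extended by Li and Ni \cite{LN14}, using Luttinger surgery, and by Ni \cite{Ni17}, using the mapping class groups of reducible $3$-manifolds and the theory of free-by-cyclic groups.

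In this note we prove the two main theorems of \cite{BF} without any of these results.

\begin{thmA}
The total space of a fiber bundle $A\hookrightarrow X^4\to B$ is virtually symplectic in each of the following cases:
\begin{enumerate}
\item $B$ is an irreducible $3$-manifold other than a graph manifold;
\item $A$ is a surface with $[A]\ne 0$ in $H_2(X;\R)$, or $B$ is a $2$-torus;
\item $A$ is an irreducible $3$-manifold all of whose JSJ pieces are hyperbolic.
\end{enumerate}
\end{thmA}

\begin{thmB}
The total space of a fiber bundle $A\hookrightarrow X^4\to B$ is not virtually symplectic in each of the following cases:
\begin{enumerate}
\item $B$ is a non-prime $3$-manifold other than $\RP\#\RP$, or a graph manifold which is not virtually fibered;
\item $A$ is a surface with $[A]=0$ in $H_2(X;\R)$, and $A$ and $B$ are not both tori;
\item $A=M_1\# M_2$ for non-spherical $3$-manifolds $M_1$ and $M_2$, and the monodromy preserves the connected sum sphere.
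\end{enumerate}
\end{thmB}

Any two finite covers have a common finite cover, and symplectic forms pull back. The conclusions therefore extend to manifolds finitely covered by $X$.

The main simplification is that all of Theorem B comes from one splitting obstruction, Proposition \ref{prop:split}, of the type that \cite{BF} uses for part (3) alone. Applied to $T^3$, it shows that the fiber of certain embedded torus bundles has non-zero symplectic area (Lemma \ref{lem:torus}). This settles graph manifolds and surface bundles together. Applied to a sum of two copies of $S^1\times S^2$, it settles reducible bases and reducible fibers together (Lemma \ref{lem:sphere}). For Theorem A we write down the forms. The three sections treat bases of dimension three, two and one.

\begin{remark}
\textbf{(1)} The exception $\RP\#\RP$ is absent from the statement in \cite{BF}, but it is necessary: every circle bundle over this manifold is covered by $T^2\times S^2$.

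\noindent\textbf{(2)} Two steps in \cite{BF} need repair. For Theorem A(1) it is argued that a hyperplane must cut through a top-dimensional face of the Thurston norm ball once there are three such faces. A long diagonal of a hexagon shows that this does not follow. Lemma \ref{lem:signs} fills the gap, and it is the one place where our argument is longer than the original. For Theorem A(3) it is argued that the fiber has finite mapping class group, which overlooks twists along JSJ tori. That case is covered by \cite{LN14}, and our form is an explicit version of the Luttinger surgeries performed there.

\noindent\textbf{(3)} As in \cite{BF}, Theorem A depends on the virtual fibering theorem of Agol, Wise and Przytycki--Wise. Our proof of Theorem B does not.
\end{remark}

\noindent\textit{Conventions.} Manifolds are smooth and oriented. They are closed and connected unless the context indicates otherwise; in particular, embedded surfaces may be disconnected. A symplectic manifold carries its symplectic orientation. Graph manifolds are irreducible and include the irreducible Seifert manifolds. We use geometrization freely. A finite cover of a bundle is again a bundle, whose base and fiber finitely cover the original ones.

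\section{Fibering over a $3$-manifold}

This section proves part (1) of both theorems.

\begin{theorem}\label{thm:three}
Let $p\colon X\to N$ be a circle bundle over a $3$-manifold.
\begin{itemize}
\item[(A)] If $N$ is irreducible and not a graph manifold, then $X$ is virtually symplectic.
\item[(B)] If $N$ is non-prime and $N\neq\RP\#\RP$, or if $N$ is a graph manifold which is not virtually fibered, then $X$ is not virtually symplectic.
\end{itemize}
\end{theorem}

We identify $H^1(N;\R)$ with $H_2(N;\R)$ and regard the Euler class $e$ of $p$ as a linear function on this space. Its pull-backs to finite covers are also denoted by $e$. A rational class is \emph{fibered} if a non-zero multiple is the class of a fiber of a fibration $N\to S^1$.

\subsection{Symplectic forms on circle bundles}

The first lemma is due to Thurston \cite{Th76}, and the second to \cite{Th76,Bou88,FGM91,FV12}. We include the short proofs.

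\begin{lemma}\label{lem:thurston}
If the fiber $F$ of a surface bundle $f\colon E\to B$ is non-zero in $H_2(E;\R)$, then some closed $2$-form on $E$ is positive on all fibers.
\end{lemma}

\begin{proof}
Take a closed $2$-form $u$ with $\int_Fu=1$, and a partition of unity $\{\rho_i\}$ subordinate to a finite cover of $B$ by balls $U_i$. On $f^{-1}(U_i)\cong U_i\times F$, the pull-back of an area form of total area one can be written as $u+d\lambda_i$. The form $u+\sum d((\rho_i\circ f)\lambda_i)$ restricts on each fiber to a convex combination of area forms.
\end{proof}

\begin{lemma}\label{lem:circle}
If $e$ vanishes on a fibered class of $N$, then $X$ is symplectic.
\end{lemma}

\begin{proof}
Let $\alpha$ be the pull-back of the angle form under the fibration. By Lemma \ref{lem:thurston} there is a closed $2$-form $\Omega$ on $N$ with $\alpha\wedge\Omega>0$. Let $\theta$ be a connection form on $X$, with curvature $\kappa$. By hypothesis $\alpha\wedge\kappa=d\gamma$ for a $2$-form $\gamma$ on $N$. Omitting $p^*$, we see that
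\[ \omega=\alpha\wedge\theta+\gamma+C\Omega \]
is closed, and $\omega^2=2\alpha\wedge\theta\wedge(\gamma+C\Omega)$ is nowhere zero for large $C$.
\end{proof}

\subsection{The Thurston norm in finite covers}

Let $N$ be irreducible. For a closed surface $S$, let $\chi_-(S)$ be the sum of $-\chi$ over its non-spherical components. The Thurston norm $x$ of an integral class is the least value of $\chi_-$ on an embedded representative. We call $S$ \emph{taut} if it realizes this minimum and its components are incompressible and not spheres.

Every integral class has a taut representative. The norm $x$ extends to a seminorm on $H_2(N;\R)$ which is the maximum of finitely many rational linear functions. The fibered classes are the rational points of the open cones over certain top-dimensional faces of its unit ball, the \emph{fibered cones} \cite{Th86}. Pull-back to a finite cover multiplies $x$ by the degree \cite[\S6]{Ga83}. Hence any union of components of the preimage of a taut surface is taut.

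We quote the following facts.

\begin{theorem}\label{thm:apw}
Let $N$ be irreducible and not a graph manifold.
\begin{enumerate}
\item Every rational class pulls back, in some finite cover, to the closure of a fibered cone \cite{Ag08,Ag13,Wi21,PW18}.
\item The norm ball of some finite cover has at least three top-dimensional faces \cite[Proposition 8.12 of the 2012 preprint]{AFW}.
\item The fundamental group of a connected embedded incompressible surface is an intersection of finite index subgroups of $\pi_1(N)$ \cite{PW14}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:signs}
Let $N$ be irreducible and not a graph manifold, and suppose that $e\ne0$ in $H^2(N;\Q)$. Then some finite cover of $N$ has integral classes $\alpha,\beta$ such that $x(\alpha+\beta)=x(\alpha)+x(\beta)$ and $e(\alpha)>0>e(\beta)$.
\end{lemma}

The idea is to put two lifts of one surface, with opposite orientations, on opposite sides of a taut surface on which $e$ vanishes. The use of separability in Step 1 goes back to Long and Niblo \cite{LoN91} and also appears in \cite{FV13}. Step 3 is Thurston's double curve sum \cite{Th86}.

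\begin{proof}
\emph{Step 1. After passing to a finite cover, there are a connected surface $T$ with $e(T)>0$ and a primitive class $\sigma\in H^1(N;\Z)$ with $e(\sigma)=0$ and $\sigma|_T=0$.}

By Theorem \ref{thm:apw}(2) we may assume that the half-space $\{e>0\}$ does not lie in the cone over a single face. It then contains a non-fibered integral class, which we represent by a taut surface. No component is a fiber, since otherwise all the components would be parallel and the class would be fibered. Choose a component $T$ with $e(T)>0$. It is non-separating, and $\pi_1(T)$ is a proper subgroup of $\pi_1(N\setminus T)$ by \cite[Theorem 10.2]{He76}.

By Theorem \ref{thm:apw}(3), these two groups have different images in some finite quotient of $\pi_1(N)$. In the corresponding regular cover, the graph dual to the preimage of $T$ has at least twice as many edges as vertices, so its first Betti number is at least two. The components of the preimage thus span a subspace of dimension at least two. Take $\sigma$ in this subspace with $e(\sigma)=0$, and replace $T$ by any one of these components.

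\emph{Step 2. Separating two lifts of $T$.}

Represent $\sigma$ by a taut surface $S_0=f^{-1}(0)$, where $f\colon N\to\R/\Z$. If $e$ is non-zero on a component of $S_0$, then this component and the rest of $S_0$ give the required classes. So assume that $e$ vanishes on every component.

Since $\sigma|_T=0$, the map $f|_T$ lifts to a map $T\to(0,k)$ for some integer $k$. Pass to the $2k$-fold cyclic cover, on which $f$ lifts to a map to $\R/2k\Z$. Let $U$ and $V$ be the preimages of $[0,k]$ and $[k,2k]$. Their interiors contain lifts $T_U$ and $T_V$ of $T$. The surface $S=U\cap V$ consists of two lifts of $S_0$, so it is taut and $e$ vanishes on its components.

\emph{Step 3. Cutting and pasting.}

Put $\tau=[T_U]-[T_V]+n[S]$. Since $x$ is a maximum of finitely many linear functions, we can choose $n$ so large that
\[ x(\tau+m[S])=x(\tau)+m\,x([S])\qquad\text{for all }m\ge0. \]
Let $R$ be a taut surface representing $\tau$. By irreducibility we can isotope $R$ so that it meets $S$ transversely in curves which are essential in both surfaces.

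The class $\tau$ has a representative disjoint from $S$, so $R\cap S$ is null-homologous in $S$. Hence there is a locally constant function $h\colon S\setminus R\to\{0,\dots,m\}$, for some $m$, which increases by one on crossing $R$ in the positive direction. Work in a collar $S\times[-1,1]$ in which $R$ is vertical. For $j=1,\dots,m$ let $c_j\subset R\cap S$ be the common boundary of $\{h\geq j\}$ and $\{h<j\}$, and put $t_j=j/(m+1)$. Remove $c_j\times(t_j-1,t_j)$ from $R$, and attach the closures of
\[ \{h\ge j\}\times\{t_j\}\qquad\text{and}\qquad \{h<j\}\times\{t_j-1\}. \]
This gives an embedded oriented surface $R'$ which is disjoint from $S$, represents $\tau+m[S]$, and has $\chi(R')=\chi(R)+m\chi(S)$. None of the pieces is a disk or a sphere, so $R'$ has no sphere components. Thus $\chi_-(R')=x(\tau+m[S])$.

Let $\alpha=[R'\cap U]$ and $\beta=[R'\cap V]$. Then $x(\alpha)+x(\beta)\le\chi_-(R')=x(\alpha+\beta)$, so equality holds. The class
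\[ \alpha-[T_U]=-\beta-[T_V]+(n+m)[S] \]
is carried both by $U$ and by $V$. By Mayer--Vietoris it is carried by $S$, so $e$ vanishes on it. Therefore $e(\alpha)=e(T)>0$ and $e(\beta)=-e(T)<0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:three}(A)}

By Lemma \ref{lem:circle} it suffices to find, in a finite cover of $N$, a fibered class on which $e$ vanishes. If $e$ is torsion, Theorem \ref{thm:apw}(1) provides one. Otherwise take $\alpha$ and $\beta$ from Lemma \ref{lem:signs}, and pass to a further cover in which $\alpha+\beta$ lies in the closure of a fibered cone $C$. We have $\overline C=\{x=\lambda\}$ for a linear function $\lambda\le x$. Since
\[ \lambda(\alpha)+\lambda(\beta)=x(\alpha+\beta)=x(\alpha)+x(\beta), \]
both $\alpha$ and $\beta$ lie in $\overline C$. So $e$ takes both signs on the open convex cone $C$, and it vanishes at a rational point of $C$. \qed

\subsection{Splittings of symplectic $4$-manifolds}

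For a $4$-manifold $X$ with $b^+>1$ and a class $h\in H^2(X;\R)$, the Seiberg--Witten invariants define the finite sum
\[ \m(X,h)=\sum_{\s}SW(\s)\exp(c_1(\s)\cdot h) \]
over $\mathrm{Spin}^c$ structures. The following is all the gauge theory we need.

\begin{theorem}\label{thm:gauge}
Let $X$ be a $4$-manifold with $b^+>1$.
\begin{enumerate}
\item \textup{(Taubes \cite{Ta94,Ta95})} If $\omega$ is a symplectic form on $X$ with canonical $\mathrm{Spin}^c$ structure $\s_0$, then $SW(\s_0)=\pm1$. Every $\s\neq\s_0$ with $SW(\s)\ne0$ satisfies $c_1(\s)\cdot[\omega]\ne c_1(\s_0)\cdot[\omega]$.
\item \textup{(Kronheimer--Mrowka \cite{KM07})} Suppose that $X=X_1\cup_YX_2$, with $Y$ connected and $b^+(X_1),b^+(X_2)>0$. Then $\m(X,h)=0$ if $Y$ admits positive scalar curvature, or if $Y=T^3$ and $h|_Y=0$.
\end{enumerate}
\end{theorem}

In (2), the number $\m(X,h)$ is a pairing in the reduced monopole Floer group of $Y$, with local coefficients determined by $h|_Y$ \cite[\S\S3.6--3.11]{KM07}. This group is zero for positive scalar curvature \cite[Proposition 36.1.3]{KM07}, and for $T^3$ with untwisted coefficients \cite[\S\S3.10 and 37]{KM07}. The case of $T^3$ is closely related to the product formulas of \cite{MMS97}.

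\begin{proposition}\label{prop:split}
Suppose that a connected hypersurface $Y$ splits a symplectic $4$-manifold $(X,\omega)$ into two pieces with $b^+>0$. Then $Y$ does not admit positive scalar curvature, and if $Y=T^3$, then $\omega|_Y$ is not exact.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:gauge}(1), the function $t\mapsto\m(X,t[\omega])$ is a non-trivial linear combination of distinct exponentials, so it is not identically zero. Now apply Theorem \ref{thm:gauge}(2).
\end{proof}

\begin{lemma}\label{lem:torus}
Let $(X,\omega)$ be a symplectic $4$-manifold which contains a torus bundle $F\hookrightarrow E\to\Sigma$, where $\Sigma$ is a compact surface of genus at least two, possibly with boundary. If the monodromy fixes a non-zero class in $H_1(F;\Z)$, then $\int_F\omega\ne0$.
\end{lemma}

\begin{proof}
There are a basis $v,w$ of $H_1(F;\Z)$ and a class $u\in H^1(\Sigma;\Z)$ such that the monodromy along a loop $c$ fixes $v$ and sends $w$ to $w+u(c)v$. On a genus two subsurface with one boundary component, $u$ is dual to a multiple of a non-separating simple closed curve. So $\Sigma$ contains disjoint one-holed tori $H_1,H_2$, with standard curves $a_i,b_i\subset H_i$, such that $u$ vanishes on $a_1,b_1$ and $a_2$.

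Transporting $w$ around $a_i$ and $v$ around $b_i$ gives two tori of square zero which meet transversely once. Hence $b^+(E|_{H_i})>0$ for $i=1,2$. The bundle over $H_1$ is $F\times H_1$, so its boundary $Y=T^3$ splits $X$ into two pieces with $b^+>0$. The group $H_2(Y)$ is generated by $F$, $v\times\partial H_1$ and $w\times\partial H_1$, and the last two bound in $F\times H_1$. If $\int_F\omega=0$, then $\omega|_Y$ is exact, contradicting Proposition \ref{prop:split}.
\end{proof}

The next lemma develops the arguments of \cite{Mc01,Bow09,BF}. Tubing boundary components together is taken from \cite{BF}. Cyclic covers are used to deal with non-separating hypersurfaces in \cite{AL20,Mu20}.

\begin{lemma}\label{lem:sphere}
Let $X$ be a $4$-manifold with vanishing Euler characteristic and signature, and with $b_1\ge3$. If $X$ contains a non-separating hypersurface $Y\cong S^1\times S^2$, then $X$ is not virtually symplectic.
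\end{lemma}

\begin{proof}
The hypotheses pass to finite covers, so suppose that $X$ is symplectic. We have $b^+(X)=b_1(X)-1\ge2$. Let $W$ be $X$ cut open along $Y$. The image of $H_2(W;\R)$ is the kernel of the map $H_2(X;\R)\to H_1(Y;\R)=\R$, so $b^+(W)\ge1$.

The double cover of $X$ dual to $Y$ is symplectic and consists of two copies of $W$. In one copy choose an arc joining the two boundary components, and transfer a tubular neighborhood of it to the other copy. Surfaces can be pushed off an arc, so both pieces still have $b^+>0$. Their common boundary is now $(S^1\times S^2)\#(S^1\times S^2)$, which admits positive scalar curvature \cite{GL80}. This contradicts Proposition \ref{prop:split}.
\end{proof}

Circle bundles and mapping tori have vanishing Euler characteristic and signature. The other hypotheses of Lemma \ref{lem:sphere} will come from the following cover.

\begin{lemma}\label{lem:cover}
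Let $M=M_1\#M_2$ be a connected sum of $3$-manifolds along a sphere $S$, where neither summand is $S^3$ and at most one is $\RP$. Then in some finite cover of $M$ the graph dual to the preimage of $S$ has $b_1\geq3$.
\end{lemma}

\begin{proof}
By residual finiteness \cite{He87}, the groups $\pi_1(M_i)$ have finite quotients $Q_i$ of orders $q_i\ge2$, not both equal to $2$. In the cover with group $Q_1\times Q_2$, the dual graph has $q_1+q_2$ vertices and $q_1q_2$ edges. Thus $b_1=(q_1-1)(q_2-1)\ge2$. Now pull back a connected double cover of this graph.
\end{proof}

\subsection{The proof of Theorem \ref{thm:three}(B)}

Suppose first that $N$ is non-prime and $N\ne\RP\#\RP$. Pull $X$ back to the cover given by Lemma \ref{lem:cover}. The resulting manifold has $b_1\ge3$. Since $S$ separates $N$, the Euler class vanishes on $S$ and on its lifts. So over a non-separating lift we find a non-separating $S^1\times S^2$, and Lemma \ref{lem:sphere} applies.

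Now let $N$ be a graph manifold which is not virtually fibered. Then $N$ is finitely covered either by $S^3$ or by a manifold whose JSJ pieces are circle bundles over surfaces of genus at least two. See \cite{Sc83} for the geometric case and \cite[Lemma 2.1]{KL98} for the rest. If $X$ is virtually symplectic, we may pass to a finite cover and assume that $N$ itself has this form and that $X$ has a symplectic form $\omega$. Circle bundles over $S^3$ have $b_2=0$, so $N\neq S^3$.

Let $\phi\in H^1(N;\R)$ be obtained by integrating $[\omega]$ along the fibers of $p$. For each JSJ piece $P\to\Sigma$, the manifold $p^{-1}(P)$ is a torus bundle over $\Sigma$ whose monodromy fixes the fiber of $p$. By Lemma \ref{lem:torus}, the class $\phi$ is non-zero on the circle fiber of $P$.

Give the collars of the JSJ tori coordinates in which the adjacent circle actions are linear. Represent $\phi$ by a closed $1$-form with constant coefficients on these collars, and average it over the circle action on each piece. This does not change the form on the collars. The result is a closed $1$-form on $N$ which is non-zero on the generator of each action, and hence nowhere zero. By Tischler's theorem \cite{Ti70}, $N$ fibers over the circle. This is a contradiction. \qed

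\section{Fibering over a surface}

We now prove part (2) of both theorems, in the following form.

\begin{theorem}
For a surface bundle $F\hookrightarrow X\stackrel{f}{\to}B$ over a surface, the following are equivalent:
\begin{enumerate}
\item $X$ is symplectic;
\item $X$ is virtually symplectic;
\item $[F]\neq0$ in $H_2(X;\R)$, or $B$ is a torus.
\end{enumerate}
Moreover, $[F]=0$ is possible only if $F$ is a torus.
\end{theorem}

\begin{proof}
Suppose that $[F]\ne0$. Adding a large multiple of the pull-back of an area form on $B$ to the form of Lemma \ref{lem:thurston} gives a symplectic form.

Suppose from now on that $[F]=0$. The Euler class of the vertical tangent bundle evaluates to $\chi(F)$ on $F$, so $F$ is a torus. In the Serre spectral sequence, $[F]$ can only be killed by a differential from $H_2(B;H_1(F;\R))$. By Poincar\'e duality this group is the invariant part of $H_1(F;\R)$. Hence the monodromy fixes a primitive class $v\in H_1(F;\Z)$.

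Let $B$ be a torus. The structure group of $f$ reduces to the affine group of $F$ \cite{EE69}. Translation in the direction $v$ then makes $X$ a circle bundle over a $3$-manifold $N$, which is itself a circle bundle over $B$. The non-zero classes pulled back from $H^1(B;\Q)\cong\Q^2$ are fibered, and $e$ vanishes on one of them. So $X$ is symplectic by Lemma \ref{lem:circle}.

Let $B$ not be a torus. In a finite cover of $X$, the transfer of $[F]$ is a positive multiple of the new fiber class, which therefore also vanishes. So it suffices to show that $X$ is not symplectic. If $B$ has genus at least two, this is Lemma \ref{lem:torus}. If $B=S^2$, then $H^1(X;\R)\to H^1(F;\R)$ is injective. It is not surjective, since otherwise a cup product would be non-zero on $F$. Hence $b_1(X)\le1$, and $\chi(X)=0$ gives $b_2(X)=0$.
\end{proof}

\section{Fibering over the circle}

Let $X$ be the mapping torus of an orientation-preserving diffeomorphism $f$ of a $3$-manifold $M$. The group $\pi_1(M)$ has finitely many subgroups of each finite index, so some power of $f$ lifts to any given finite cover of $M$. The mapping torus of such a lift, or of any power of it, finitely covers $X$. The next theorem contains part (3) of Theorems A and B.

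\begin{theorem}\label{thm:circle}
Let $X$, $M$ and $f$ be as above.
\begin{itemize}
\item[(A)] If $M$ is irreducible and all its JSJ pieces are hyperbolic, then $X$ is virtually symplectic.
\item[(B)] If $M=M_1\#M_2$ is as in Lemma \ref{lem:cover} and $f(S)=S$, then $X$ is not virtually symplectic.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:circle}(A)]
By Theorem \ref{thm:apw}(1) we may assume that $M$ is the mapping torus of a surface diffeomorphism $g$. The JSJ tori are the suspensions of the reducing curves of $g$ \cite[\S1.10]{AFW}. After passing to a cyclic cover of $M$, we may assume that $g$ is the identity on annuli around these curves and preserves each complementary component. By Moser's argument we may also assume that $g$ preserves an area form.

The area form induces a closed $2$-form $\Omega$ on $M$. If $\alpha$ is the pull-back of the angle form, then $\alpha\wedge\Omega>0$. Each JSJ torus has a collar with coordinates $(s,u,w)\in[0,1]\times(\R/\Z)^2$ in which $\alpha=dw$ and $\Omega$ is a constant multiple of $ds\wedge du$.

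By the theorems of Mostow and Waldhausen, the JSJ pieces have finite mapping class groups. So a power of $f$ is isotopic to a product of twists along the JSJ tori; see \cite[\S27]{Jo79}. We may thus assume that $f$ is the identity outside the collars, and that on each collar
\[ f(s,u,w)=(s,\;u+a\rho(s),\;w+b\rho(s)). \]
Here $a,b\in\Z$, and $\rho\colon[0,1]\to[0,1]$ is smooth, equal to $0$ near $0$ and to $1$ near $1$. Then $f^*\Omega=\Omega$. On each collar $f^*\alpha-\alpha$ is a multiple of $ds$, so $f^*\alpha\wedge\Omega=\alpha\wedge\Omega$. On $M\times[0,1]$ put
\[ \omega=\Omega+dt\wedge\bigl((1-\rho(t))\,\alpha+\rho(t)\,f^*\alpha\bigr). \]
This form is closed, it satisfies $\omega^2=2\,dt\wedge\alpha\wedge\Omega$, and it descends to the mapping torus $M\times[0,1]/(y,1)\sim(f(y),0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}(B)]
Lift a power of $f$ to the cover given by Lemma \ref{lem:cover}. A further power preserves every lift of $S$ together with its two sides, and so acts trivially on the dual graph. Its mapping torus therefore has $b_1\geq3$. It also contains the mapping torus of a non-separating lift of $S$, which is a non-separating $S^1\times S^2$. Lemma \ref{lem:sphere} completes the proof.
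\end{proof}

\begin{thebibliography}{MMS97}

\bibitem[Ag08]{Ag08} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

\bibitem[Ag13]{Ag13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem[AL20]{AL20} I. Agol and F. Lin, \emph{Hyperbolic four-manifolds with vanishing Seiberg--Witten invariants}, Contemp. Math. 760 (2020), 1--8.

\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{$3$-manifold groups}, European Mathematical Society, 2015; preprint version arXiv:1205.0202.

\bibitem[BF]{BF} R. \.I. Baykur and S. Friedl, \emph{Virtually symplectic fibered $4$-manifolds}, arXiv:1210.4983.

\bibitem[Bou88]{Bou88} A. Bouyakoub, \emph{Sur les fibr\'es principaux de dimension $4$, en tores, munis de structures symplectiques invariantes et leurs structures complexes}, C. R. Acad. Sci. Paris S\'er. I Math. 306 (1988), 417--420.

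\bibitem[Bow09]{Bow09} J. Bowden, \emph{The topology of symplectic circle bundles}, Trans. Amer. Math. Soc. 361 (2009), 5457--5468.

\bibitem[EE69]{EE69} C. J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969), 19--43.

\bibitem[FGM91]{FGM91} M. Fern\'andez, A. Gray and J. W. Morgan, \emph{Compact symplectic manifolds with free circle actions, and Massey products}, Michigan Math. J. 38 (1991), 271--283.

\bibitem[FV12]{FV12} S. Friedl and S. Vidussi, \emph{Construction of symplectic structures on $4$-manifolds with a free circle action}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 359--370.

\bibitem[FV13]{FV13} S. Friedl and S. Vidussi, \emph{A vanishing theorem for twisted Alexander polynomials with applications to symplectic $4$-manifolds}, J. Eur. Math. Soc. 15 (2013); arXiv:1205.2434.

\bibitem[Ga83]{Ga83} D. Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. 18 (1983), 445--503.

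\bibitem[Ge92]{Ge92} H. Geiges, \emph{Symplectic structures on $T^2$-bundles over $T^2$}, Duke Math. J. 67 (1992), 539--555.

\bibitem[GL80]{GL80} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem[He76]{He76} J. Hempel, \emph{$3$-manifolds}, Ann. of Math. Stud. 86, Princeton Univ. Press, 1976.

\bibitem[He87]{He87} J. Hempel, \emph{Residual finiteness for $3$-manifolds}, Ann. of Math. Stud. 111, Princeton Univ. Press, 1987, 379--396.

\bibitem[Jo79]{Jo79} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem[KL98]{KL98} M. Kapovich and B. Leeb, \emph{$3$-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998), 841--852.

\bibitem[KM07]{KM07} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge Univ. Press, 2007.

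\bibitem[LN14]{LN14} T.-J. Li and Y. Ni, \emph{Virtual Betti numbers and virtual symplecticity of $4$-dimensional mapping tori}, Math. Z. 277 (2014), 195--208.

\bibitem[LoN91]{LoN91} D. D. Long and G. A. Niblo, \emph{Subgroup separability and $3$-manifold groups}, Math. Z. 207 (1991), 209--215.

\bibitem[Mc01]{Mc01} J. D. McCarthy, \emph{On the asphericity of a symplectic $M^3\times S^1$}, Proc. Amer. Math. Soc. 129 (2001), 257--264.

\bibitem[MMS97]{MMS97} J. W. Morgan, T. S. Mrowka and Z. Szab\'o, \emph{Product formulas along $T^3$ for Seiberg--Witten invariants}, Math. Res. Lett. 4 (1997), 915--929.

\bibitem[Mu20]{Mu20} A. Mukherjee, \emph{A note on embeddings of $3$-manifolds in symplectic $4$-manifolds}, arXiv:2010.03681.

\bibitem[Ni17]{Ni17} Y. Ni, \emph{Virtual Betti numbers and virtual symplecticity of $4$-dimensional mapping tori, II}, Sci. China Math. 60 (2017), 1591--1598.

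\bibitem[PW14]{PW14} P. Przytycki and D. T. Wise, \emph{Separability of embedded surfaces in $3$-manifolds}, Compos. Math. 150 (2014), 1623--1630.

\bibitem[PW18]{PW18} P. Przytycki and D. T. Wise, \emph{Mixed $3$-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018), 319--347.

\bibitem[Sc83]{Sc83} P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem[Ta94]{Ta94} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994), 809--822.

\bibitem[Ta95]{Ta95} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.

\bibitem[Th76]{Th76} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem[Th86]{Th86} W. P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 339 (1986), 99--130.

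\bibitem[Ti70]{Ti70} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology 9 (1970), 153--154.

\bibitem[Wa05]{Wa05} R. Walczak, \emph{Existence of symplectic structures on torus bundles over surfaces}, Ann. Global Anal. Geom. 28 (2005), 211--231.

\bibitem[Wi21]{Wi21} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
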